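# Sharp asymptotic bounds for stably regular and stably skew embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, for every even $k$, the least dimension of a Euclidean space receiving a stably $k$-regular map from the $d$-ball is $(k-1)d+O_k(\log d)$. For stably $r$-skew embeddings the least dimension is $(2r-1)d+O_r(\log d)$, for every $r$. The same lower bound holds for stably $r$-neighbourly embeddings. The earlier bounds, which come from configuration spaces, lose $d$ dimensions for each nonzero binary digit of $k$ after the first. We avoid this loss by using non-reduced finite schemes.

*Keywords:* $k$-regular map, skew embedding, neighbourly manifold, punctual Hilbert scheme, Euler class.

## Introduction

The purpose of this article is to determine how many functions of $d$ variables are needed to interpolate stably at an even number of arbitrary points, when $d$ is large. A map $f$ from the $d$-ball to $\mathbb R^N$ is *$k$-regular* if it sends any $k$ distinct points to linearly independent vectors. The problem of finding the least possible $N$ goes back to Borsuk [B]. We consider smooth maps that remain $k$-regular under small perturbations. Equivalently, interpolation by the components of $f$ stays bounded when the nodes collide.

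Let $N(d,k)$ be the least target dimension of such a map. We prove, for all $d,r\ge1$, that
$$(2r-1)d+1-12r^3(r+\log_2d)\ \le\ N(d,2r)\ \le\ (2r-1)(d+1).$$
The same inequalities hold for stably $r$-skew maps, for which the tangent spaces at any $r$ points are independent (see [GT] and [BLZ]). The lower bound also applies to the stable form, studied by Vassiliev [V], of Perles's problem on neighbourly manifolds (see [KW]).

Write $\alpha(k)$ for the number of ones in the binary expansion of $k$. When $d$ is a power of two, Chisholm [C], extending work of Cohen and Handel [CH], proved that every continuous $k$-regular map has $N\ge(k-\alpha(k))d+\alpha(k)$. For other $d$ the known bounds are smaller than this expression (see [BLZ], as corrected in [BCCLZ]). These results, like those of [V], use characteristic classes of configuration spaces. The upper bound $(k-1)(d+1)$ is due to Buczyński, Januszkiewicz, Jelisiejew and Michałek [BJJM]. We reprove it only to check stability.

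Our contribution is the lower bound, which shows that for stable maps and even $k$ the upper bound has the correct leading term. For example, when $d-2$ is a power of two we obtain $5d-7\le N(d,6)\le 5d+5$, while the earlier lower bounds are at most $4d+2$.

Stability is used in an essential way, and we do not decide the problem for merely continuous maps. For odd $k$ our results place the coefficient of $d$ between $k-2$ and $k-1$. For neighbourly embeddings we prove only the lower bound.

The proof has two steps. First we let $r$ points collide to a scheme whose maximal ideal has square zero. These schemes form a Grassmannian in the punctual Hilbert scheme, and there the symmetric group of the $r$ points is replaced by the orthogonal group $O(r-1)$. Then we exploit the larger group by computing an Euler class in Lubin–Tate cohomology of height two. The second step is modelled on the non-immersion theorems of Astey [A] and Davis [D] for real projective spaces. For $r=2$ the quadratic condition produced by the first step is the one studied by Harrison [H], and topological bounds for its Hermitian analogue are given in [KVW].

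## 1. Stable maps and limits of functionals

In this section we express regularity and skewness in terms of linear functionals, and we show that stability allows us to pass to limits.

**1.1 Notation.** Let $B$ be the closed unit ball in $\mathbb R^d$. We give $C^\infty(B,\mathbb R^N)$ the $C^\infty$ topology. We write $\delta_x$ for evaluation at $x$ and $\partial_w$ for the derivative along a vector $w$. Linear functionals on $C^\infty(B)$ are applied to maps componentwise. Put
$$\Lambda_k=\Big\{\sum_{i=1}^k a_i\delta_{x_i}\Big\},\qquad \Lambda'_r=\Big\{\sum_{i=1}^r(a_i\delta_{x_i}+\delta_{x_i}\partial_{w_i})\Big\},$$
where $a_i\in\mathbb R$, $x_i\in B$ and $w_i\in\mathbb R^d$ are arbitrary.

**1.2 Definition.** A smooth map $f:B\to\mathbb R^N$ *detects* a set $\Lambda$ of functionals if $\lambda(f)\neq0$ for every nonzero $\lambda\in\Lambda$. It is *$k$-regular* if it detects $\Lambda_k$, and *$r$-skew* if it detects $\Lambda_r'$.

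A smooth map $g:B\to\mathbb R^n$ is *$r$-neighbourly* if, for any $r$ distinct points of $B$, there is an affine function $\ell$ such that $\ell\circ g$ is nonnegative and vanishes exactly at these points.

A map has one of these properties *stably* if all maps in some neighbourhood of it have the property. We denote by $N(d,k)$, $S(d,r)$ and $\Delta(d,r)$ the least target dimensions of maps that are stably $k$-regular, stably $r$-skew and stably $r$-neighbourly, respectively.

**1.3 Remark.** Multiplication by a nowhere vanishing smooth function preserves regularity and skewness. Hence, if $(1,g')$ is $k$-regular, or $r$-skew, for all $g'$ near $g$, then $(1,g)$ has the property stably. The map $(1,g)$ is $r$-skew exactly when $g$ is an immersion whose affine tangent spaces at any $r$ distinct points are affinely independent, which is the usual definition.

**1.4 Remark.** Suppose that $f+h$ is $k$-regular whenever $\|h\|_{C^m}\le\varepsilon$. Let $g$ be a function with $\|g\|_{C^m}\le 1$, and let $\lambda\in\Lambda_k$ satisfy $\lambda(g)\ne0$. Then $\lambda$ annihilates $f-g\lambda(f)/\lambda(g)$, so $|\lambda(f)|\geq\varepsilon|\lambda(g)|$. By duality, $g$ is interpolated at any $k$ points by a function $\langle a,f\rangle$ with $|a|\le1/\varepsilon$.

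Conversely, such a bound on interpolation gives $|\lambda(h)|\le C\|h\|_{C^m}|\lambda(f)|$ on $\Lambda_k$, and hence stability. This is the equivalence mentioned in the introduction.

**1.5 Lemma.** *If $f$ stably detects $\Lambda$, then it stably detects the set of pointwise limits of sequences in $\Lambda$.*

*Proof.* Let $\lambda_n\in\Lambda$ converge pointwise to $\lambda\neq0$, and suppose that $\lambda(f)=0$. Choose a smooth function $p$ with $\lambda(p)=1$. For large $n$ put
$$f_n=f-\frac{\lambda_n(f)}{\lambda_n(p)}\,p.$$
Then $f_n\to f$, while $\lambda_n\neq0$ and $\lambda_n(f_n)=0$. This contradicts stability. Thus $f$ detects the limits. The same argument applies to all maps near $f$, since they too detect $\Lambda$ stably. ∎

**1.6 Proposition.** *We have*
$$S(d,r)\le N(d,2r)\le N(d,2r+1)\le\Delta(d,r)+1.$$

*Proof.* Given $x\in B$ and $w\in\mathbb R^d$, put $x_t=(1-\sqrt t)x$. For small $t>0$ both $x_t$ and $x_t+tw$ lie in $B$, and
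$$a\delta_{x_t}+t^{-1}(\delta_{x_t+tw}-\delta_{x_t})\longrightarrow a\delta_x+\delta_x\partial_w\qquad (t\to0).$$
So $\Lambda_r'$ consists of limits of sequences in $\Lambda_{2r}$, and Lemma 1.5 gives the first inequality. The second is clear.

Let $g$ be $r$-neighbourly. Suppose that $\sum a_i(1,g(x_i))=0$, with at most $2r+1$ distinct points and all $a_i\neq0$. Both signs occur, and we may assume that at most $r$ coefficients are negative. Choose $r$ points that include those with negative coefficient and exclude those with positive coefficient. For the corresponding affine function $\ell$ we get $\sum a_i\ell(g(x_i))>0$, a contradiction. Thus $(1,g)$ is $(2r+1)$-regular, and the last inequality follows from Remark 1.3. ∎

## 2. Existence of stably regular maps

Here we verify that the projection method of [BJJM] gives stable maps. The cones $\mathfrak a_x$ below are real versions of the *areoles* of that paper.

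**2.1 Interpolation.** We use the following property of Kergin interpolation, which is immediate from its integral formula ([K], [M]). For a closed ball in $\mathbb R^d$ and an integer $k$ there is a constant $C$ such that every smooth function $h$ on the ball agrees, at any $k$ given points of the ball, with a polynomial of degree less than $k$ whose coefficients are bounded by $C\|h\|_{C^{k-1}}$.

**2.2 Proposition.** *For $k\ge2$ we have $N(d,k)\le(k-1)(d+1)$.*

*Proof.* Put $N=(k-1)(d+1)$. Let $P$ be the space of polynomials of degree at most $2k$, and fix a norm on its dual $P^*$. For $U\subseteq\mathbb R^d$ let $\Sigma(U)\subseteq P^*$ consist of the linear combinations of $k$ evaluations at points of $U$. Writing $B(x,\varepsilon)$ for closed balls, put
$$\mathfrak a_x=\bigcap_{\varepsilon>0}\overline{\Sigma(B(x,\varepsilon))}.$$
These closed cones form a semialgebraic family, and translations of $\mathbb R^d$ permute them transitively. They have three properties.

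1. *The elements of $\mathfrak a_x$ annihilate the polynomials in $P$ that vanish to order $k$ at $x$.* Take $x=0$, and write a monomial of degree at least $k$ as a product of coordinates. For $i=1,\dots,k$, subtract from the $i$-th factor its value at $x_i$. The resulting polynomial vanishes at $x_1,\dots,x_k$, and it tends to the monomial when these points tend to $0$.

2. *We have $\mathfrak a_x\cap\mathfrak a_{x'}=0$ for $x\ne x'$.* Choose homogeneous coordinates in which $x$ and $x'$ are coordinate points. Every monomial of degree $2k$ vanishes to order at least $k$ at one of them, so (1) applies.

3. *We have $\mathfrak a_x\cap\Sigma(\mathbb R^d)=\mathbb R\delta_x$.* Given distinct points $x_1,\dots,x_k$ with $x_i\neq x$, there is a product of $2k-1$ affine functions that vanishes to order $k$ at $x$, vanishes at the $x_j$ with $j\neq i$, and is nonzero at $x_i$. Again (1) applies.

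Thus the sets $\mathfrak a_x\setminus\mathbb R\delta_x$ are disjoint and lie in $\overline{\Sigma(\mathbb R^d)}\setminus\Sigma(\mathbb R^d)$. The latter set has dimension less than $\dim\Sigma(\mathbb R^d)\le k(d+1)$ (see [BCR], §2.8). Hence $\dim\mathfrak a_0\le k(d+1)-1-d=N$.

The unit vectors in $\mathfrak a_0$ form a set of dimension less than $N$, so a general linear map $\pi:P^*\to\mathbb R^N$ annihilates none of them. By compactness there are $\varepsilon,\eta>0$ such that $|\pi(\lambda)|\ge\eta\|\lambda\|$ for all $\lambda\in\Sigma(B(0,\varepsilon))$.

Let $f$ be the polynomial map $f(x)=\pi(\delta_x)$. By 2.1, every nonzero combination $\lambda$ of $k$ evaluations in $B(0,\varepsilon)$ is nonzero on $P$ and satisfies
$$|\lambda(f+h)|\ge(\eta-C'\|h\|_{C^{k-1}})\|\lambda\|,$$
where $C'$ is independent of $\lambda$ and $h$. So $f$ is stably $k$-regular on $B(0,\varepsilon)$, and it remains to rescale the ball. ∎

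## 3. The second fundamental form

We now reduce the lower bound to a question about linear maps on symmetric tensors.

**3.1 Definition.** A linear map $Q:\operatorname{Sym}^2\mathbb R^d\to\mathbb R^m$ is *$s$-nonsingular* if $Q(X)\neq0$ for every nonzero tensor of the form
$$X=v_1w_1+\dots+v_sw_s,\qquad v_i,w_i\in\mathbb R^d.$$
We denote by $m(d,s)$ the least $m$ for which such a map exists.

**3.2 Proposition.** *We have $S(d,s+1)\ge d+1+m(d,s)$.*

*Proof.* Let $f:B\to\mathbb R^N$ be stably $(s+1)$-skew. For $a\in\mathbb R$, vectors $u,v_i,w_i$, and small $t>0$, the functional
$$a\delta_0+\delta_0\partial_u+t^{-1}\sum_{i=1}^s(\delta_{tv_i}-\delta_0)\partial_{w_i}$$
belongs to $\Lambda'_{s+1}$. Its limit as $t\to0$ is zero only when $a$, $u$ and $X=\sum v_iw_i$ all vanish. In all other cases Lemma 1.5 gives
$$af(0)+\partial_uf(0)+\sum_{i=1}^s\partial_{v_i}\partial_{w_i}f(0)\neq0.\tag{3.2.1}$$

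Taking $X=0$, we see that $f(0)$ and the first derivatives of $f$ at $0$ span a subspace $T$ of dimension $d+1$. Define $Q:\operatorname{Sym}^2\mathbb R^d\to\mathbb R^N/T$ by $Q(vw)=\partial_v\partial_wf(0)+T$. By (3.2.1) this map is $s$-nonsingular. ∎

## 4. An ideal in a regular local ring

This section contains the algebra needed to show that an Euler class does not vanish. The binomial coefficients that occur are usually even, so we work in a ring where $2$ is nonzero and keep track of its order.

**4.1 Notation.** Let $(R,\mathfrak n)$ be a regular local ring in which $2$ is a nonzero element of $\mathfrak n$. For nonzero $\theta\in R$ we denote by $\operatorname{ord}\theta$ its $\mathfrak n$-adic order, and by $\operatorname{in}\theta$ its initial form in the polynomial ring $\operatorname{gr}_{\mathfrak n}R$.

Let $I$ be a set with $c\ge1$ elements, and let $y$ and $x_i$, for $i\in I$, be part of a regular system of parameters. Fix powers of two $q$ and $L$ with $L\ge(c+1)q$, and integers $t_i\ge0$. Put
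$$p_i=Lt_i+L,\qquad p_i'=Lt_i+q,\qquad \nu=\sum_{i\in I}\alpha(t_i),\qquad M=\sum_{i\in I}(2p_i-L)-q.$$
Finally, for $0\le j<p_i$, put
$$\beta_{i,j}=\binom{(p_i'-1)+(p_i-1-j)}{p_i'-1}.$$

**4.2 Lemma.** *For $0\le j<L$ the integer $\beta_{i,j}$ is divisible by $2^{\alpha(t_i)}$. The quotient is odd if and only if $j\equiv q-1\pmod q$.*

*Proof.* By Kummer's theorem the exponent of $2$ in $\beta_{i,j}$ is the number of carries in the binary addition of $Lt_i+(q-1)$ and $Lt_i+(L-1-j)$. In the positions of value at least $L$ the two numbers have the same digits. Such a position produces a carry exactly when its digit is one, and this gives $\alpha(t_i)$ carries.

The lower positions produce no carry exactly when $q-1$ and $L-1-j$ have no digit one in common, that is, when $q$ divides $L-1-j$. ∎

**4.3 Proposition.** *Let $\theta$ be a nonzero element of $R$ with $\operatorname{ord}(2^\nu\theta)<q$. Then $y^M\theta$ does not lie in the ideal generated by the elements $x_i^{p_i}$ and the product $\prod_{i\in I}(y-x_i)^{p_i'}$.*

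*Proof.* Consider the homogeneous polynomial with integer coefficients
$$H=\prod_{i\in I}\ \sum_{j=0}^{p_i-1}\beta_{i,j}\,x_i^{p_i-1-j}y^j.$$
Put $h=c(q-1)+q$, so that $M+h=\sum_i(p_i+p_i'-1)$. The binomial series for $(1-z)^{-p_i'}$ gives
$$H\prod_{i\in I}(y-x_i)^{p_i'}\equiv y^{M+h}\pmod{(x_i^{p_i})_{i\in I}}.$$

Suppose that $y^M\theta$ lies in the ideal of the proposition. We multiply by $H$ and cancel $y^M$, which is not a zero divisor modulo the $x_i^{p_i}$. It follows that $\theta H$ lies in the ideal $J$ generated by $y^h$ and the $x_i^{p_i}$. Hence $\theta H_1\in J$, where $H_1$ is the sum of the terms of $H$ of degree less than $h$ in $y$.

The terms of $H_1$ are indexed by the tuples $(j_i)$ with $\sum j_i<h$. In particular all $j_i<L$. The only such tuple with all $j_i\equiv q-1\pmod q$ has all $j_i=q-1$. By Lemma 4.2,
$$H_1=2^\nu\Big(y^{c(q-1)}\prod_{i\in I}x_i^{p_i-q}+2H_2\Big),$$
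where $H_2$ has integer coefficients and is homogeneous of the same degree as the displayed monomial. Write $X_i$ and $Y$ for the initial forms of $x_i$ and $y$. Since $2\in\mathfrak n$, we obtain
$$\operatorname{in}(\theta H_1)=\operatorname{in}(2^\nu\theta)\,Y^{c(q-1)}\prod_{i\in I}X_i^{p_i-q}.$$

The initial forms $Y^h$ and $X_i^{p_i}$ of the generators of $J$ form a regular sequence, and therefore they generate the initial ideal of $J$. Consequently every monomial of $\operatorname{in}(2^\nu\theta)$ is divisible by $Y^q$ or by some $X_i^q$. This is impossible, since that form is nonzero and has degree less than $q$. ∎

## 5. Euler classes

In this section we associate to an $s$-nonsingular map a vector bundle with a nowhere vanishing section. The vanishing of its Euler class is a relation of the kind excluded by Proposition 4.3.

**5.1 The cohomology theory.** Let $E$ be the Lubin–Tate theory of height two at the prime $2$ (see [R]). We use the following standard facts.

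The theory is multiplicative, complex oriented and $2$-periodic, with $E^1(\mathrm{pt})=0$ and $E^0=E^0(\mathrm{pt})=W(\mathbb F_4)[[u]]$. We place all Euler classes in degree zero. For a product of copies of $\mathbb{CP}^\infty$, the odd cohomology vanishes, and the cohomology in degree zero is the power series ring over $E^0$ in the Euler classes of the tautological line bundles. Euler classes of tensor products of line bundles are given by a formal group law $F$, whose $2$-series is
$$[2](T)=T\varphi(T),\qquad\varphi(T)=2+\gamma_1T+\gamma_2T^2+\gamma_3T^3+\cdots.$$
Here $(2,\gamma_1)$ is the maximal ideal of $E^0$, it contains $\gamma_2$, and $\gamma_3$ is a unit.

Let $Z'\to Z$ be the sphere bundle of a complex vector bundle with Euler class $e$. The Gysin sequence shows:

1. The kernel of $E^0(Z)\to E^0(Z')$ is generated by $e$.
2. If $E^1(Z)=0$, this homomorphism is surjective.
3. If $E^1(Z)=0$ and $e$ is not a zero divisor, then $E^1(Z')=0$.

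**5.2 Notation.** Let $s\ge1$ and $b=\lfloor s/2\rfloor$. Put $I=\{1,\dots,b\}$ when $s$ is even, and $I=\{0,1,\dots,b\}$ when $s$ is odd. Thus $I$ has $c=\lceil s/2\rceil$ elements. Let $n_0=\lfloor d/2\rfloor$, and $n_i=d$ for $i\geq1$. Let
$$G=\{\pm1\}\times U(1)^b\times\{\pm1\},$$
with coordinate characters $\chi_0,\chi_1,\dots,\chi_b,\sigma$. We denote their Euler classes by $x_0,x_1,\dots,x_b,y$. Put
$$A=E^0[[x_0,\dots,x_b,y]],\qquad\psi=\frac{\varphi(x_0)-\varphi(y)}{x_0-y},\qquad R=A/(\varphi(y),\psi).$$
Thus $R$ is a power series ring over Drinfeld's ring of level structures [Dr]. We verify directly the properties that we need.

**5.3 Lemma.** *The ring $R$ is regular local, with regular system of parameters $x_0,\dots,x_b,y$. In $R$ we have:*

1. *$[2](x_0)=[2](y)=0$, and $x_i+_Fy$ is a unit times $y-x_i$.*
2. *The element $2$ is nonzero and has order $3$.*
3. *For $i\geq1$ the element $[2](x_i)$ is nonzero and has order at most $4$.*

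*Proof.* The ring $A$ is regular local with parameters $2,\gamma_1,x_0,\dots,x_b,y$. Modulo the square of its maximal ideal we have $\varphi(y)\equiv2$ and $\psi\equiv\gamma_1$. This proves the first assertion.

In $R$ we have $\varphi(x_0)=\varphi(y)=0$, and hence $[2](x_0)=[2](y)=0$. Thus $x_i+_Fy=x_i-_Fy$, which is a unit times $y-x_i$. This proves (1).

The elements $x_0$, $y$ and $x_0+_Fy$ are distinct, have order one, and are zeros of the $2$-series. Since $R$ is a domain, they are zeros of $\varphi$. By Weierstrass preparation $\varphi$ is a unit times a monic cubic polynomial. So $2=\varphi(0)$ is a unit times $x_0\,y\,(x_0+_Fy)$, which proves (2).

The quotient of $R$ by all the parameters other than $x_i$ is $\mathbb F_4[[x_i]]$, and there $[2](x_i)$ has order $4$. This proves (3). ∎

**5.4 The test space.** Let $p_i$ and $p_i'$ be integers between $1$ and $n_i$, for $i\in I$. For $i\ge1$ choose complex subspaces $V_i,W_i\subseteq\mathbb C^d$ of dimensions $p_i,p_i'$. If $0\in I$, choose real subspaces $V_0,W_0\subseteq\mathbb R^d$ of dimensions $2p_0,2p_0'$.

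Let $G$ act on $V_i$ by $\chi_i$, and on $W_i$ by $\chi_i\sigma$. The actions on $V_0$ and $W_0$ are by signs. Hence, for every $i\in I$, the spaces $V_i$ and $W_i$ underlie the complex representations $\chi_i^{\oplus p_i}$ and $(\chi_i\sigma)^{\oplus p_i'}$. Writing $\mathbb S$ for unit spheres, put
$$Z=\prod_{i\in I}\mathbb S(V_i)\times\mathbb S\Big(\bigoplus_{i\in I}W_i\Big).$$

For $(z,w)\in Z$ define an element of $\operatorname{Sym}^2\mathbb R^d$ by
$$X(z,w)=\operatorname{Re}\sum_{i\in I}z_i\bar w_i=\sum_{i\in I}\big(\operatorname{Re}z_i\operatorname{Re}w_i+\operatorname{Im}z_i\operatorname{Im}w_i\big).$$
It is a sum of $s$ products, because $z_0$ and $w_0$ are real. It transforms under $G$ by $\sigma$.

Let $\langle\ ,\ \rangle$ be the standard complex bilinear form on $\mathbb C^d$. Consider the following complex valued functions on $Z$, with indices in $I$:
$$\begin{gathered}\langle z_i,z_j\rangle,\ \langle z_i,\bar z_j\rangle\quad(i<j),\qquad\langle z_i,z_i\rangle\quad(i\ge1),\\ \langle w_j,z_i\rangle,\ \langle w_j,\bar z_i\rangle\quad(\text{all }i,j).\end{gathered}\tag{5.4.1}$$
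They transform by the characters $\chi_i\chi_j^{\pm1}$, $\chi_i^2$ and $\sigma\chi_j\chi_i^{\pm1}$. Let $\theta\in A$ be the product of the Euler classes of these characters, expressed by means of $F$.

In $R$ the factors of the first and third kinds have order one, since their linear parts are nonzero modulo $2$. By Lemma 5.3(3), the image of $\theta$ in $R$ is nonzero, and
$$\operatorname{ord}\theta\le c(c-1)+4c+2c^2=3c(c+1).\tag{5.4.2}$$

**5.5 Proposition.** *Let $M$ be an integer with $2M\ge m(d,s)$. Then, in $R$, the element $y^M\theta$ lies in the ideal generated by the $x_i^{p_i}$, for $i\in I$, and the product $\prod_{i\in I}(y-x_i)^{p_i'}$.*

*Proof.* Choose an $s$-nonsingular map $Q$ with values in $\mathbb R^{2M}=\mathbb C^M$. Suppose that all the functions (5.4.1) vanish at $(z,w)$. Write $X(z,w)=\sum_{l=1}^su_lu_l'$, where the $u_l$ are the vectors $\operatorname{Re}z_i$ and $\operatorname{Im}z_i$ for $i\ge1$, together with $z_0$ if $0\in I$. The $u_l'$ are the corresponding parts of $w$.

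The $u_l$ are then nonzero and mutually orthogonal, and each $u_l'$ is orthogonal to all of them. Contracting $X(z,w)$ with $u_l$ gives a positive multiple of $u_l'$. Since $w\neq0$, we get $X(z,w)\neq0$, and hence $Q(X(z,w))\neq0$.

Thus $Q\circ X$ and the functions (5.4.1) have no common zero. They define a nowhere vanishing section of a complex vector bundle on $Z_G=EG\times_GZ$ with Euler class $y^M\theta$. So $y^M\theta$ lies in the kernel of $A\to E^0(Z_G)$.

To find this kernel, note that, up to homotopy, $Z_G$ is obtained from $(\mathbb{CP}^\infty)^{b+2}$ by a succession of sphere bundles. We take first those with Euler classes
$$[2](y),\quad[2](x_0),\quad x_1^{p_1},\ \dots,\ x_b^{p_b},$$
of which the first two produce $BG$. By Weierstrass preparation these classes are units times distinguished polynomials in separate variables, so they form a regular sequence. By 5.1, the resulting space has no odd cohomology, and its cohomology in degree zero is the quotient of $A$ by this sequence.

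If $0\in I$, we next take the sphere bundle with Euler class $x_0^{p_0}$. By 5.1(1) and 5.1(2), the cohomology in degree zero becomes the further quotient by $x_0^{p_0}$. The last sphere bundle has Euler class $\prod_i(x_i+_Fy)^{p_i'}$, and to this one we apply only 5.1(1).

It follows that the kernel of $A\to E^0(Z_G)$ is generated by the Euler classes listed. We pass to $R$ and use Lemma 5.3(1). ∎

**5.6 Theorem.** *Let $s\ge1$ and $c=\lceil s/2\rceil$. For every $d\geq1$ we have*
$$m(d,s)\ge2sd-96c^3(c+1+\log_2d).$$

*Proof.* Let $q$ be the least power of two greater than $3c(c+1+\log_2d)$. Then $q\le6c(c+1+\log_2d)$, so it suffices to show that $m(d,s)\ge2sd-16c^2q$.

Choose a power of two $L$ with $(c+1)q\le L\le2cq$. If $d<2L$, then $2sd<16c^2q$ and there is nothing to prove. Otherwise the integers $t_i=\lfloor n_i/L\rfloor-1$, for $i\in I$, are nonnegative. Define $p_i$, $p_i'$, $\nu$ and $M$ as in 4.1. Then $1\le p_i'\le p_i\le n_i$, and $\alpha(t_i)\le\log_2(t_i+1)\le\log_2d$.

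By Lemma 5.3(2) and (5.4.2),
$$\operatorname{ord}(2^\nu\theta)\le3c\log_2d+3c(c+1)<q.$$
Propositions 4.3 and 5.5 therefore show that $m(d,s)>2M$.

Finally, $p_i\ge n_i-L+1$ and $\sum_{i\in I}2n_i\ge sd-1$. Hence
$$M\ge sd-3cL-q\ge sd-7c^2q,$$
and the theorem follows. ∎

## 6. The dimension of stable embeddings

We can now combine the results of the previous sections.

**6.1 Theorem.** *For all $d,r\ge1$ we have*
$$(2r-1)d+1-12r^3(r+\log_2d)\ \le\ S(d,r)\ \le\ N(d,2r)\ \le\ (2r-1)(d+1).$$
*In particular, for every even $k$ and every $r$,*
$$\lim_{d\to\infty}\frac{N(d,k)}d=k-1\qquad\text{and}\qquad\lim_{d\to\infty}\frac{S(d,r)}d=2r-1.$$

*Proof.* The second and third inequalities are contained in Propositions 1.6 and 2.2. For $r=1$ the first follows from Proposition 3.2. For $r\ge2$ we apply Proposition 3.2 and Theorem 5.6 with $s=r-1$, and note that $c\le r/2$ and $c+1\le r$. ∎

**6.2 Corollary.** *For all $d,r\geq1$ we have*
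$$\Delta(d,r)\ \ge\ N(d,2r+1)-1\ \ge\ (2r-1)d-12r^3(r+\log_2d).$$

*Proof.* This follows from Theorem 6.1 and Proposition 1.6. ∎

**6.3 Remark.** The lower bounds hold for stable maps on every smooth $d$-manifold. Indeed, a small perturbation on a closed coordinate ball extends to a small perturbation supported in a fixed compact neighbourhood of the ball. Hence a stable map restricts to a stable map on the ball.

## 7. Dimensions near a power of two

When $d$ is slightly larger than a power of two, ordinary cohomology suffices and the logarithmic term disappears. This gives the example mentioned in the introduction.

**7.1 Proposition.** *Let $r\ge3$, and let $t$ be an integer with $2^t+2r-4\le d\le2^{t+1}$. Then*
$$N(d,2r)\ \ge\ S(d,r)\ \ge\ d+1+(2r-2)2^t.$$

*Proof.* Put $s=r-1$ and $n=2^t$, and let $Q:\operatorname{Sym}^2\mathbb R^d\to\mathbb R^m$ be $s$-nonsingular. By Propositions 1.6 and 3.2 it suffices to show that $m\ge2sn$.

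Let $\{\pm1\}^{s+1}$ have coordinate characters $\chi_1,\dots,\chi_s,\sigma$, and let $x_1,\dots,x_s,y$ now denote their first Stiefel–Whitney classes. Consider the space of tuples $(v_1,\dots,v_s,w)$, where the $v_i$ are unit vectors in $\mathbb R^d$, and $w=(w_1,\dots,w_s)$ is a unit vector in $(\mathbb R^{n+1})^s\subseteq(\mathbb R^d)^s$. The group acts on $v_i$ by $\chi_i$ and on $w_i$ by $\chi_i\sigma$. The equivariant functions
$$Q\Big(\sum v_iw_i\Big),\qquad\langle v_i,v_j\rangle,\quad\langle v_i,w_j\rangle\quad(i<j)$$
have no common zero. Indeed, if the $v_i$ are orthonormal and $\sum v_iw_i=0$, then the $w_j$ lie in the span of the $v_i$, and the matrix $(\langle v_i,w_j\rangle)$ is skew-symmetric. If its entries above the diagonal vanish, then $w=0$.

The Gysin sequences with coefficients in $\mathbb F_2$ now give
$$y^m\prod_{i<j}(x_i+x_j)(x_i+x_j+y)\in\Big(x_1^d,\dots,x_s^d,\ \prod_i(x_i+y)^{n+1}\Big).$$
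Multiply by $\prod_i(x_i+y)^{n-1}$, and note that $(x_i+y)^{2n}\equiv y^{2n}\pmod{x_i^d}$. If $m<2sn$, we may cancel $y^m$ and then set $y=0$. We obtain
$$\prod_{i<j}(x_i+x_j)^2\prod_ix_i^{n-1}\in(x_1^d,\dots,x_s^d).$$
But this polynomial contains the monomial $\prod_ix_i^{n-1+2(s-i)}$, whose exponents are at most $n+2r-5<d$. This is a contradiction. ∎

**7.2 Example.** For $d=2^t+2$ with $t\ge1$, Propositions 7.1 and 2.2 give
$$5d-7\le N(d,6)\le5d+5,$$
and Proposition 1.6 gives $\Delta(d,3)\ge5d-8$.
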